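\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\E{\mathbb{E}}
\newcommand\M{\mathbb{M}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\Ent{\mathbb{H}}
\newcommand\Inf{\mathbb{I}}
\newcommand\half{\tfrac12}
\DeclareMathOperator{\Lim}{Lim}

\begin{document}

\title[Patterns in weakly stable sets]{A short proof of the Tao--Ter\"av\"ainen theorems on patterns in weakly stable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

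\begin{abstract}
Tao and Ter\"av\"ainen showed that the pattern $n+1\in A_1$, $n+2\in A_2$, $n+3\in A_3$ has positive lower density if the sets $A_i$ are weakly stable, are uniformly distributed in short intervals, and have densities adding up to more than $1$. They also treated the critical case, where the sum equals $1$, and longer patterns. We give a simpler proof of all three theorems, with the same hypotheses and constants. Averaging over products of two primes lets us replace the Gowers uniformity of the primes by a classical sieve bound and Vinogradov's theorem. In the critical case, a comparison of stabilisers replaces the inverse theorem for sumsets. The entropy and sumset inequalities that we need are proved in full.
\end{abstract}

\maketitle

\section{Introduction}

Given sets $A_1,\dots,A_k\subset\N$, the integers $n$ with $n+i\in A_i$ for every $i$ form the set
\[
(A_1-1)\cap(A_2-2)\cap\dots\cap(A_k-k).
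\]
We ask when this set has positive lower density $d_-$, for sets $A_i$ that respond predictably to multiplication by a prime. Two examples to keep in mind are the set of $n$ whose largest prime factor lies between $n^\alpha$ and $n^\beta$, and the set of $n$ whose number of prime factors lies in a given class modulo $3$.

\subsection{Results on weakly stable sets}

The following two notions come from \cite{TT}.

\begin{definition}
A set $A\subset\N$ is \emph{weakly stable} if there are sets $B_x\subset\N$, for $x\ge1$, such that each prime $p$ satisfies
\[
\lim_{x\to\infty}\E_{n\le x,\ p\nmid n}|1_A(n)-1_{B_x}(pn)|=0.
\]
It is \emph{uniformly distributed in short intervals with density $\delta$} if all $b,r\in\N$ satisfy
\[
\lim_{H\to\infty}\limsup_{x\to\infty}\frac1x\int_0^x\left|\frac{|A\cap[y,y+H]\cap(r\Z+b)|}{H}-\frac{\delta}{r}\right|dy=0.
\]
\end{definition}

Throughout the paper, $A_1,\dots,A_k$ have both properties, with densities $\delta_1,\dots,\delta_k>0$. We prove the three parts of the main theorem of Tao and Ter\"av\"ainen \cite[Theorems 1.8--1.10]{TT}.

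\begin{theorem}[$k=3$, large density]\label{thm:large}
If $\delta_1+\delta_2+\delta_3>1$, then
\begin{equation}\label{eq:three}
d_-\big((A_1-1)\cap(A_2-2)\cap(A_3-3)\big)>0.
\end{equation}
\end{theorem}

\begin{theorem}[$k=3$, critical density]\label{thm:critical}
Let $\delta_1+\delta_2+\delta_3=1$.
\begin{itemize}
\item[(i)] For each residue $c$ modulo $3$,
\[
d_-\Bigg(\bigcup_{\substack{j_1,j_2,j_3\in\{1,2,3\}\\ j_1+j_2+j_3\equiv c\ (\mathrm{mod}\ 3)}}(A_{j_1}-1)\cap(A_{j_2}-2)\cap(A_{j_3}-3)\Bigg)>0.
\]
\item[(ii)] If $\delta_1\ne\delta_3$ and $A_1\cup A_2\cup A_3$ has density $1$, then \eqref{eq:three} holds.
\end{itemize}
\end{theorem}

\begin{theorem}[$k\ge4$]\label{thm:long}
Let $k\ge4$, put $a=\lceil(3k+2)/4\rceil$ and
\[
\mathcal Q(\eta)\coloneqq\left(\frac92\binom k3+(6-4a)\binom k2\right)\eta^2+a(a-1)(k\eta-1),
\]
and let $c_k\in(0,1)$ be the largest solution $X$ of $\mathcal Q(1-X)=0$. If every $\delta_i$ exceeds $c_k$, then
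\[
d_-\big((A_1-1)\cap\dots\cap(A_k-k)\big)>0.
\]
\end{theorem}

For example, $c_4=(3+\sqrt2)/7$ and $c_5=(9+2\sqrt6)/19$.

\subsection{Earlier work}

A set $A$ is called stable if, for each prime $p$, one has $1_A(pn)=1_A(n)$ outside a set of density zero. Confirming a conjecture of Balog, Hildebrand \cite{H85} showed that a stable set of positive lower density contains a positive proportion of consecutive pairs. In \cite{H89} he obtained strings of length $k$ when the lower density exceeds $1-\frac1{k-1}$. McNamara \cite{M23} later found a stable set of density $\frac12$ that violates the conclusion for $k=3$. So Theorem \ref{thm:large} needs the hypothesis on short intervals.

Tao and Ter\"av\"ainen used their theorems to study orderings of the largest prime factors of consecutive integers, and patterns of the number of prime factors modulo $3$. Yang \cite{Y1,Y2} has recently approached such orderings by sieve methods, which are specific to the largest prime factor. For general weakly stable sets, the only earlier proof known to us is the one in \cite{TT}. It imports
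\begin{itemize}
\item[(1)] the entropy decrement theorem of \cite{TTE};
\item[(2)] the Gowers uniformity of the von Mangoldt function \cite{GT1,GT2,GTZ}, together with the convergence theorem of Host and Kra \cite{HK};
\item[(3)] a version of Pollard's inequality for compact connected groups;
\item[(4)] Tao's inverse theorem for Kneser's inequality \cite{TK}.
\end{itemize}
We do without (2) and (4), and give short direct proofs of the forms of (1) and (3) that are needed.

\subsection{Proof strategy}

The outline is that of \cite{TT}: pass from consecutive integers to progressions in a measure-preserving system, descend to the Kronecker factor, and apply a sumset inequality. The cubic polynomial in Section \ref{sec:long} is also taken from \cite{TT}. The simplification comes from three changes.

First, we use weak stability twice, so that the common difference of the progression is a product $pq$ of two primes. This costs little, because the entropy decrement argument of Tao \cite{T16} can be run in a few lines. Our version combines the conditioning in \cite{TTE} with Pinsker's inequality, which McNamara \cite{M20} used for a similar purpose. The dynamical setting follows Frantzikinakis and Host \cite{FH}.

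Second, for differences $pq$ we show directly that the Kronecker factor controls triple correlations. For prime differences this is a theorem of Frantzikinakis, Host and Kra \cite{FHK}, which rests on Gowers uniformity. We exploit the bilinear structure as in K\'atai's criterion \cite{Ka}, using a Cauchy--Schwarz inequality of the kind in \cite{Go}. The cancellation comes from the fact that
\[
p_1+p_4=p_2+p_3,\qquad \frac1{p_1}+\frac1{p_4}=\frac1{p_2}+\frac1{p_3}
\]
has only trivial solutions. This step is modelled on Jenvey's argument for strongly stationary systems \cite{J} (see also \cite{F}). Triple correlations suffice even when $k\ge4$.

Third, we arrange for the count of progressions in the group to vanish exactly. We then have no need to classify the extremal sets, either exactly as in \cite{Kn} or approximately as in \cite{TK}. Intersections and unions of translates, a device also used in \cite{TK}, show that the middle set of an extremal triple has a strictly larger stabiliser than the outer two. Both parts of Theorem \ref{thm:critical} follow quickly from this.

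\subsection{Notation and standard facts}

We write $e(\theta)=e^{2\pi i\theta}$ and $x_+=\max(x,0)$, and $\E$ denotes a uniform average. The letters $p,q$ always denote primes, and $\pi(P)$ counts the primes up to $P$. For a bounded function $I$ on $\N$, we write $\Lim I(d)=L$ if
\[
\lim_{P\to\infty}\limsup_{Q\to\infty}\big|\E_{p\le P}\E_{q\le Q}I(pq)-L\big|=0.
\]
A \emph{system} $(X,\mu,T)$ is an invertible measure-preserving map of a standard probability space, and $Tf=f\circ T$. All functions and sets are measurable. Compact groups carry their Haar probability measure, written $|E|$ or $dx$.

About primes we use the prime number theorem in arithmetic progressions and two other classical results.
\begin{itemize}
\item \emph{Vinogradov's theorem} (see \cite[Chapter 25]{D}). If $\theta$ is irrational, then $\E_{q\le Q}e(q\theta)\to0$ as $Q\to\infty$.
\item \emph{The upper bound sieve} (see \cite[Theorem 5.7]{HR}). Let $R(s,t)$ count the $d$ for which $d,d+s,d+t,d+s+t$ are all primes at most $Q$. If $|s|,|t|<Q$ and $\Delta\coloneqq|st(s^2-t^2)|\ne0$, then
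\begin{equation}\label{eq:sieve}
R(s,t)\ll\left(\frac{\Delta}{\varphi(\Delta)}\right)^3\frac{Q}{\log^4Q}.
\end{equation}
\end{itemize}
We also use textbook ergodic theory (the ergodic theorems, the ergodic decomposition, spectral measures and the Kronecker factor \cite{EW}), the basic properties of Shannon entropy \cite{CT}, and the following facts.
\begin{itemize}
\item \emph{Pinsker's inequality.} If a function with values in $[0,1]$ has expectations differing by $\eps$ under the joint law of $(U,V)$ and under the product of the marginals, then $2\eps^2\le\Inf(U;V)$.
\item \emph{Wiener's lemma.} Let $\kappa_N(t)=\frac1N(1-\frac{|t|}N)_+$. For a finite complex measure $\sigma$ on $\R/\Z$, one has $\sum_t\kappa_N(t)|\hat\sigma(t)|^2\to\sum_\theta|\sigma(\{\theta\})|^2$ as $N\to\infty$.
\item A compact connected abelian group $G$ is divisible and has torsion-free dual. Hence an integer $n\times n$ matrix with non-zero determinant maps $G^n$ onto itself and preserves Haar measure.
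\end{itemize}

\section{A correspondence principle}

\begin{theorem}[Correspondence principle]\label{thm:corr}
Let $\mathcal J\subset\{1,\dots,k\}^k$, and suppose that
\[
S\coloneqq\bigcup_{(j_1,\dots,j_k)\in\mathcal J}\ \bigcap_{i=1}^k(A_{j_i}-i)
\]
has lower density zero. Then there are an ergodic system $(X,\mu,T)$ and functions $f_1,\dots,f_k\colon X\to\{0,1\}$ with these properties.
\begin{itemize}
\item[(a)] For all $j$ and all $r\ge1$, the function $f_j-\delta_j$ is orthogonal to the $T^r$-invariant functions.
\item[(b)] The function $I(d)\coloneqq\sum_{\mathcal J}\int\prod_{i=1}^kT^{id}f_{j_i}\,d\mu$ satisfies
\[
\liminf_{P\to\infty}\liminf_{Q\to\infty}\E_{p\le P}\E_{q\le Q}I(pq)=0.
\]
\item[(c)] If $A_1\cup\dots\cup A_k$ has density $1$, then $f_1+\dots+f_k\ge1$ almost everywhere.
\end{itemize}
\end{theorem}

\subsection{A logarithmic mean}

Choose $x_l\to\infty$ with $|S\cap[1,x_l]|=o(x_l)$. In this section, sequences $a(n)$ may depend on $l$, and are bounded uniformly in $n$ and $l$. Taking both limits along a fixed non-principal ultrafilter on $\N$, put
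\[
\M\,a(n)\coloneqq\lim_{\omega\to\infty}\lim_{l\to\infty}\frac1{\log\omega}\sum_{x_l/\omega<n\le x_l}\frac{a(n)}n.
\]
This is a positive linear functional with $\M1=1$. A change of variable, in which the endpoints contribute $O_p(1/\log\omega)$, gives
\begin{equation}\label{eq:mean}
\M\,a(n+1)=\M\,a(n),\qquad \M\,a(pn)=\M\,p1_{p\mid n}a(n).
\end{equation}
Let $a\ge0$. If $\E_{n\le x_l}a(n)\to0$, then $\M a=0$. If $a$ does not depend on $l$, then $\M a\le\limsup_{x\to\infty}\E_{n\le x}a(n)$ by partial summation.

Let $\Sigma=\{0,1\}^k$, and let $u,v$ be $\Sigma$-valued sequences. We say that $v$ \emph{lifts} $u$ if, for each prime $p$, we have $v(pn)=u(n)$ for $\M$-almost all $n$ not divisible by $p$. In that case
\begin{equation}\label{eq:lift}
\M\,1_{v(pn)\ne u(n)}\le1/p.
\end{equation}
We call $u=(u_1,\dots,u_k)$ \emph{equidistributed} if
\[
\lim_{H\to\infty}\M\,|\E_{h\le H}u_j(n+rh)-\delta_j|=0\qquad\text{for all $j$ and all $r\ge1$}.
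\]
Our hypotheses imply that $u=(1_{A_1},\dots,1_{A_k})$ is equidistributed and has a lift, formed from the sets $B_{x_l}$ attached to the $A_j$.

Finally, call a sequence $(\eps_p)$ indexed by the primes \emph{negligible} if $\sum_p\eps_p^2/p<\infty$. Such sequences form a vector space containing $(1/p)$. Since $\sum_p1/p$ diverges, partial summation shows that a negligible sequence satisfies
\begin{equation}\label{eq:negl}
\liminf_{P\to\infty}\E_{p\le P}|\eps_p|=0.
\end{equation}

\subsection{Properties of lifts}

To a $\Sigma$-valued sequence $v$, extended arbitrarily to $\Z$, we attach a system. Its space is $X=\Sigma^\Z\times\prod_p\Z/p\Z$, with coordinates $Y_m$ and $N_p$. The map $T$ is given by $TY_m=Y_{m+1}$ and $TN_p=N_p+1$. The measure is defined by
\[
\int\Psi\,d\mu=\M\,\Psi\big((v(n+m))_{m\in\Z},(n\bmod p)_p\big)\qquad(\Psi\in C(X)).
\]
It is $T$-invariant by \eqref{eq:mean}, and consequently the $N_p$ are independent and uniform.

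\begin{lemma}\label{lem:lift}
Suppose that $v$ lifts $u$.
\begin{itemize}
\item[(i)] Some sequence $w$ lifts $v$.
\item[(ii)] If $u$ is equidistributed, then so is $v$.
\item[(iii)] For any $L\ge1$ and $\Phi\colon\Sigma^L\to[0,1]$, the following sequence is negligible:
\[
\M\,\Phi(v(n+p),\dots,v(n+Lp))-\M\,\Phi(u(n+1),\dots,u(n+L)).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\ell(n)$ be the least prime dividing $n$ exactly once, or $1$ if there is none, and put $w(n)=v(n/\ell(n))$. Fix $p$, and let $p\nmid n$. Then $q\coloneqq\ell(pn)$ is a prime with $q\le p$. If $q=p$, then $w(pn)=v(n)$. Otherwise $n=qm$ with $m$ coprime to $pq$, so that $w(pn)=v(pm)$ and $v(n)=v(qm)$. Both equal $u(m)$ for almost all such $m$. There are finitely many $q$, and dilation preserves null sets by \eqref{eq:mean}, so $w$ lifts $v$.

(ii) Work in the system of $v$, and fix $j$ and $r$. Let $f$ be the $j$th component of $Y_0$ minus $\delta_j$, and let $g=\lim_H\E_{h\le H}T^{rh}f$ be its projection to the $T^r$-invariant functions. We must show that $g=0$. The function $p1_{N_p=0}\,g$ is $T^{pr}$-invariant and $|g|\le1$. So \eqref{eq:mean} and \eqref{eq:lift} give, for every $H$,
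\[
\left|\int p1_{N_p=0}\,gf\,d\mu\right|\le\int p1_{N_p=0}\,|\E_{h\le H}T^{prh}f|\,d\mu\le\M\,|\E_{h\le H}u_j(n+rh)-\delta_j|+\frac1p.
\]
The left side is therefore at most $1/p$, and $\int(p1_{N_p=0}-1)gf\,d\mu$ tends to $-\|g\|_2^2$ as $p\to\infty$. On the other hand, the functions $p1_{N_p=0}-1$ are orthogonal with squared norms $p-1$. By Bessel's inequality these integrals form a negligible sequence. Hence $g=0$.

(iii) Work again in the system of $v$. By \eqref{eq:mean} and \eqref{eq:lift}, the sequence in question is $-\eps_p+O(L/p)$, where
\[
\eps_p\coloneqq\int(p1_{N_p=0}-1)\,\Phi(Y_p,\dots,Y_{Lp})\,d\mu.
\]
Put $W_m=(Y_1,\dots,Y_{(L+1)2^m})$ and $R_m=(N_p)_{p\le2^m}$. For $p\le2^m$, let $J\in[0,p)$ be the integer congruent to $-N_p$. Then $\Phi(Y_{J+p},\dots,Y_{J+Lp})$ is a function of $(W_m,N_p)$. By $T$-invariance, its expectation is $\int p1_{N_p=0}\Phi(Y_p,\dots,Y_{Lp})\,d\mu$ under the joint law, and $\int\Phi(Y_p,\dots,Y_{Lp})\,d\mu$ under the product of the marginals. Thus $2\eps_p^2\le\Inf(W_m;N_p)$ by Pinsker's inequality.

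In the following sums, $p$ runs over $(2^{m-1},2^m]$. Independence of the $N_p$ and subadditivity of entropy give
\begin{align*}
\Ent(W_m\mid R_{m-1})-\Ent(W_m\mid R_m)&=\Ent(R_m\mid R_{m-1})-\Ent(R_m\mid R_{m-1},W_m)\\
&\ge\sum_p\big(\Ent(N_p)-\Ent(N_p\mid W_m)\big)\ge2\sum_p\eps_p^2.
\end{align*}
The block $W_m$ consists of two translates of $W_{m-1}$, and $T$ permutes the level sets of $R_{m-1}$. So $\Ent(W_m\mid R_{m-1})\le2\Ent(W_{m-1}\mid R_{m-1})$. The non-negative numbers $h_m=2^{-m}\Ent(W_m\mid R_m)$ therefore satisfy $h_{m-1}-h_m\ge\sum_p\eps_p^2/p$. Summing over $m\ge1$ shows that $(\eps_p)$ is negligible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:corr}]
Let $u=(1_{A_1},\dots,1_{A_k})$, let $v$ lift $u$, and let $w$ lift $v$. Define
\[
I_u(d)=\sum_{\mathcal J}\M\prod_{i=1}^k u_{j_i}(n+id),
\]
and define $I_v$ and $I_w$ likewise. We have $I_u(1)=0$ by the choice of $x_l$. By Lemma \ref{lem:lift}(iii), the sequence $(I_v(p))_p$ is negligible, and so is $q\mapsto\E_{p\le P}(I_w(pq)-I_v(p))$ for each fixed $P$. Applying \eqref{eq:negl} twice,
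\[
\liminf_{P\to\infty}\liminf_{Q\to\infty}\E_{p\le P}\E_{q\le Q}I_w(pq)\le\liminf_{P\to\infty}\E_{p\le P}I_v(p)=0.
\]
So (b) holds in the system of $w$, with $(f_1,\dots,f_k)=Y_0$. Two applications of Lemma \ref{lem:lift}(ii) give (a). Lemma \ref{lem:lift}(iii) with $L=1$ gives $\M1_{w(n)=0}=\M1_{v(n)=0}=\M1_{u(n)=0}$, because a negligible constant is zero. This proves (c).

It remains to obtain ergodicity. Property (a) is equivalent to $\E_{h\le H}T^{rh}f_j\to\delta_j$ almost everywhere for all $j,r$. Hence (a) and (c) hold in almost every ergodic component of $\mu$. So does (b), by Fatou's lemma applied twice. We pass to one such component.
\end{proof}

\section{A limit formula}

Let $(X,\mu,T)$ be ergodic. Its Kronecker factor is a rotation $z\mapsto z+\alpha$ of a compact metrisable abelian group $Z$, in which $\Z\alpha$ is dense. We write $\tilde f$ for the conditional expectation of $f$ on $Z$. If $\tilde f=0$, then the spectral measure of $f$ has no atoms.

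Let $G$ be the identity component of $Z$. It is the intersection of the open subgroups of $Z$, and a character of $Z$ is trivial on $G$ exactly when it has finite order. A character of order $r$ pulls back to a $T^r$-invariant function. So Theorem \ref{thm:corr}(a) implies
\begin{equation}\label{eq:coset}
\int_G\tilde f_j(z+x)\,dx=\delta_j\qquad\text{for almost all }z\in Z.
\end{equation}

\begin{theorem}[Limit formula]\label{thm:limit}
There is a $G$-invariant probability measure $\nu$ on $Z$, whose support contains $\alpha+G$ and $-\alpha+G$, such that
\[
\Lim\int\prod_{i=1}^3T^{m_id}g_i\,d\mu=\int_Z\int_Z\prod_{i=1}^3\tilde g_i(z+m_iy)\,dz\,d\nu(y)
\]
for all distinct integers $m_1,m_2,m_3$ and all $g_1,g_2,g_3\colon X\to[0,1]$.
\end{theorem}

The proof uses the next inequality twice, once for each of the primes $p$ and $q$.

\begin{lemma}\label{lem:box}
In any system, let $|g|,|h|\le1$, and let $\Phi_d$, $d\in\Z$, be bounded functions that vanish unless $1\le d\le N$. For any integers $a,b$,
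\[
\bigg|\sum_d\int\Phi_d\cdot T^{-ad}g\cdot T^{-bd}h\bigg|^4\le2N\sum_{d,s,t}\int\Phi_d\cdot T^{as}\overline{\Phi_{d+s}}\cdot T^{bt}\overline{\Phi_{d+t}}\cdot T^{as+bt}\Phi_{d+s+t}.
\]
\end{lemma}

\begin{proof}
Put $\Psi_{d,s}=\Phi_d\cdot T^{as}\overline{\Phi_{d+s}}$. Shift the $d$th integrand on the left by $T^{ad}$, and remove $g$ by Cauchy--Schwarz. The square of the modulus of the sum is then at most
\[
\bigg\|\sum_dT^{ad}\Phi_d\cdot T^{(a-b)d}h\bigg\|_2^2=\sum_{|s|<N}\int h\cdot T^{(a-b)s}\bar h\cdot\sum_dT^{bd}\Psi_{d,s}.
\]
By Cauchy--Schwarz again, the square of this is at most $2N\sum_s\|\sum_dT^{bd}\Psi_{d,s}\|_2^2$. Expanding the norm gives the claim.
\end{proof}

\begin{proposition}\label{prop:char}
Let $f,g,h\colon X\to[-1,1]$ with $\tilde f=0$, and let $a,b$ be non-zero integers. Then $J(d)\coloneqq\int f\cdot T^{-ad}g\cdot T^{-bd}h\,d\mu$ satisfies $\Lim J(d)=0$.
\end{proposition}

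\begin{proof}
Fix $P$, and define
\begin{align*}
\Gamma(s,t)&=\E_{p\le P}\int f\cdot T^{aps}f\cdot T^{bpt}f\cdot T^{aps+bpt}f\,d\mu,\\
V(M,N)&=\sum_{s,t}\kappa_M(s)\kappa_N(t)\Gamma(s,t)^2.
\end{align*}

\emph{Step 1: removing $q$.} Apply H\"older's inequality in $p$. Then apply Lemma \ref{lem:box} to $T^p$, with $\Phi_d=f$ for primes $d\le Q$ and $\Phi_d=0$ otherwise. This gives
\[
|\E_{p\le P}\E_{q\le Q}J(pq)|^4\le\frac{2Q}{\pi(Q)^4}\sum_{|s|,|t|<Q}R(s,t)\Gamma(s,t).
\]
The function $n/\varphi(n)$ is submultiplicative and has bounded moments of every order. So \eqref{eq:sieve} and H\"older's inequality give $\sum_{s,t}R(s,t)^2\ll Q^4/\log^8Q$; the $O(Q)$ pairs with $\Delta=0$ contribute only $O(Q^3)$. By Cauchy--Schwarz,
\begin{equation}\label{eq:step1}
|\E_{p\le P}\E_{q\le Q}J(pq)|^8\ll Q^{-2}\sum_{|s|,|t|<Q}\Gamma(s,t)^2\ll V(2Q,2Q).
\end{equation}

\emph{Step 2: passing to atoms.} Let $\sigma_s$ be the average over $p\le P$ of the spectral measure of $f\cdot T^{aps}f$ with respect to $T^{bp}$. It has mass at most $1$, and $\Gamma(s,t)=\int e(t\theta)\,d\sigma_s(\theta)$. Thus $\Gamma$ is positive definite in $t$, and by symmetry also in $s$.

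It follows that $s\mapsto\sum_t\kappa_N(t)\Gamma(s,t)^2$ is the Fourier transform of a positive measure $\tau_N$ of mass at most $1$, and so $V(M,N)=\int|\E_{n\le M}e(n\theta)|^2\,d\tau_N(\theta)$. Cutting $[1,N]$ into blocks of length $M$ shows that $|\E_{n\le N}e(n\theta)|\le|\E_{n\le M}e(n\theta)|+M/N$. Hence $V(N,N)\le V(M,N)+2M/N$. Wiener's lemma now gives, for each $M$,
\begin{equation}\label{eq:step2}
\limsup_{N\to\infty}V(N,N)\le\sum_s\kappa_M(s)\sum_\theta\sigma_s(\{\theta\})^2\le\sum_s\kappa_M(s)\sup_\theta\sigma_s(\{\theta\}).
\end{equation}

\emph{Step 3: bounding the atoms.} Given $s$ and $\theta$, let $\chi_p$ be the projection of $f\cdot T^{aps}f$ to the $e(\theta)$-eigenspace of $T^{bp}$. The mean ergodic theorem shows that $|\chi_p|\le1$, and
\[
\sigma_s(\{\theta\})=\E_{p\le P}\|\chi_p\|_2^2=\E_{p\le P}\int\chi_p\cdot f\cdot T^{aps}f\,d\mu.
\]
Let $\Theta$ be the finite set of rationals in $\R/\Z$ with denominator at most $2P^3$.

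Suppose first that $\theta\notin\Theta$. Apply Lemma \ref{lem:box} to the last expression, with $\Phi_p=\chi_p$ for primes $p\le P$ and with $(0,-as)$ in place of $(a,b)$. The resulting terms are indexed by primes $p_1,\dots,p_4\le P$ with $p_1+p_4=p_2+p_3$. Each integrand is a product of translates of $\chi_{p_1},\overline{\chi_{p_2}},\overline{\chi_{p_3}},\chi_{p_4}$. So $T^{bp_1p_2p_3p_4}$ multiplies it by $e(m\theta)$, where
\[
m=p_1p_2p_3p_4\left(\frac1{p_1}-\frac1{p_2}-\frac1{p_3}+\frac1{p_4}\right)=(p_2-p_1)(p_3-p_1)(p_1+p_4).
\]
As $|m|\le2P^3$, the integral vanishes unless $m=0$. At most $2\pi(P)^2$ quadruples have $m=0$, and therefore $\sigma_s(\{\theta\})^4\le4P/\pi(P)^2$.

Now let $\theta\in\Theta$. By ergodicity, the $e(\theta)$-eigenspace of $T^{bp}$ has a finite orthonormal basis of unimodular eigenfunctions $\psi$ of $T$, and $\|\chi_p\|_2^2=\sum_\psi|\langle T^{aps}f,f\psi\rangle|^2$. Since $\tilde f=0$ and $a\ne0$, each sequence $s\mapsto\langle T^{aps}f,f\psi\rangle$ is the Fourier transform of a measure without atoms. By Wiener's lemma, $\sum_s\kappa_M(s)\sigma_s(\{\theta\})\to0$ as $M\to\infty$.

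Letting $M\to\infty$ in \eqref{eq:step2} and using \eqref{eq:step1}, we obtain
\[
\limsup_{Q\to\infty}|\E_{p\le P}\E_{q\le Q}J(pq)|^8\ll\big(P/\pi(P)^2\big)^{1/4}.
\]
The right side tends to zero as $P\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
By Proposition \ref{prop:char} we may replace each $g_i$ in turn by $\tilde g_i$. The integral on the left becomes $\phi(d\alpha)$, where $\phi(y)=\int_Z\prod_i\tilde g_i(z+m_iy)\,dz$ is continuous. It remains to find the limiting distribution of $pq\alpha$.

Let $\xi$ be a character of $Z$, with $\xi(\alpha)=e(\theta)$, and consider $\lim_P\lim_Q\E_{p\le P}\E_{q\le Q}\xi(pq\alpha)$. If $\theta$ is irrational, this is zero by Vinogradov's theorem. If $\theta$ is rational with denominator $r$, it is the average of $e(b\theta)$ over the reduced residues $b$ modulo $r$. So the law of $pq\alpha$ has an iterated weak limit $\nu$. Only characters of finite order can have $\hat\nu(\xi)\ne0$, so $\nu$ is $G$-invariant.

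For an open subgroup $Z'$, the quotient $Z/Z'$ is a finite cyclic group generated by $\alpha$, and $\nu$ projects to the uniform measure on its generators. The support of $\nu$ therefore meets both cosets $\pm\alpha+Z'$. By compactness it meets both cosets $\pm\alpha+G$, and by invariance it contains them.
\end{proof}

\section{The main theorems for \texorpdfstring{$k=3$}{k=3}}

\subsection{Sumset inequalities}

In this subsection and the next, $G$ is any compact connected metrisable abelian group. The following inequality is known (see \cite{TK}); the proof adapts Pollard's original induction \cite{P}.

\begin{lemma}[Pollard's inequality]\label{lem:pollard}
Let $f,g\colon G\to[0,1]$ have means $a,b$ with $a+b\le1$, and let $0\le t\le\min(a,b)$. Then $\int(f*g-t)_+\le(a-t)(b-t)$. In particular, every $h\colon G\to[0,1]$ satisfies
\begin{equation}\label{eq:pollard}
\int(f*g)h\le t\int h+(a-t)(b-t).
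\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal E(f,g,t)=\int(f*g-t)_+-(a-t)(b-t)$ and $s=ab$, so that $\mathcal E\le s$. The continuous function $y\mapsto\int f(x)g(x+y)\,dx$ has mean $s$, so it takes this value, by connectedness. After translating $g$ we may assume that $\int fg=s$. Now
\[
f*g=(fg)*(f+g-fg)+(f-fg)*(g-fg),
\]
and all four functions on the right take values in $[0,1]$.

If $s\le t$, we bound the first convolution by $s$, and get $\mathcal E(f,g,t)\le\mathcal E(f-fg,g-fg,t-s)$. If $s>t$, we use the identity
\[
(a-t)(b-t)=(s-t)(a+b-s-t)+(a-s)(b-s),
\]
and get $\mathcal E(f,g,t)\le\mathcal E(fg,f+g-fg,t)$. In both cases the new triple satisfies the hypotheses. The product of its two means is $s(1-a)(1-b)$ or $s(a+b-s)$, and so is at most $s(1-s)$. On iterating, this product tends to $0$. Hence $\mathcal E(f,g,t)\le0$.
\end{proof}

Call a triple of sets $A,B,C\subset G$ \emph{free} if $1_A*1_B*1_C(0)=0$. This notion is symmetric, and is preserved by translating the three sets by elements with sum zero.

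\begin{corollary}[Kneser's inequality]\label{cor:kneser}
A free triple of sets of positive measure satisfies $|A|+|B|+|C|\le1$.
\end{corollary}

\begin{proof}
Let $a=|A|$ and $b=|B|$. The function $1_A*1_B$ is at least $a+b-1$ everywhere and vanishes almost everywhere on $-C$, so $a+b\le1$. Taking $h=1-1_{-C}$ in \eqref{eq:pollard} gives $ab\le t(1-|C|)+(a-t)(b-t)$. Cancel $ab$, divide by $t$, and let $t\to0$.
\end{proof}

\subsection{Stabilisers in the extremal case}

For $F\in L^1(G)$, put $D_F(h)=\half\|F(\cdot+h)-F\|_1$. This function is continuous, even and subadditive. Its zero set $K(F)$ is a closed subgroup, the \emph{stabiliser} of $F$. We identify sets with their indicators, so that $D_A(h)=|A\setminus(A+h)|\le\min(|A|,1-|A|)$.

\begin{lemma}\label{lem:stab}
Let $(A,B,C)$ be a free triple of sets of positive measure with $|A|+|B|+|C|=1$. Then:
\begin{itemize}
\item[(i)] $A$, $B$ and $C$ have the same stabiliser $K$;
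\item[(ii)] there is an $h\notin K$ with $2h\in K$;
\item[(iii)] every such $h$ satisfies $D_A(h)=\min(|A|,1-|A|)$.
\end{itemize}
\end{lemma}

\begin{proof}
For every $h$, the triples
\begin{gather*}
\big(A\cap(A+h),\ B\cup(B-h),\ C\big),\\
\big(A\cap(A+h)\cap(A+2h),\ B\cup(B-h),\ C\cup(C-h)\big)
\end{gather*}
are free, as one sees by expanding the unions. Their first sets have measure at least $|A|-D_A(h)$ and $|A|-D_A(h)-D_A(2h)$ respectively. So Corollary \ref{cor:kneser} gives
\begin{align}
D_A(h)<|A|&\implies D_B(h)\le D_A(h),\label{eq:D1}\\
D_A(h)+D_A(2h)<|A|&\implies D_B(h)+D_C(h)\le D_A(h)+D_A(2h),\label{eq:D2}
\end{align}
and the same holds with $A,B,C$ permuted. Let $\delta=\min(|A|,|B|,|C|)$. By \eqref{eq:D1}, the numbers $D_A(h),D_B(h),D_C(h)$ coincide as soon as one of them is less than $\delta$. This proves (i).

Suppose that (ii) fails. Then $D_A(2h)$ is positive on the compact set $\{h:D_A(h)\ge\delta/3\}$, so it is at least some $t>0$ there. Outside this set, $D_A(h)+D_A(2h)\le3D_A(h)<\delta$, and \eqref{eq:D2} gives $D_A(2h)\ge D_A(h)$. Thus $\psi=\min(D_A,t)$ satisfies $\psi(2h)\ge\psi(h)$ for all $h$. Doubling preserves Haar measure, so $\psi(2h)=\psi(h)$. It follows that $\hat\psi(\xi)=\hat\psi(\xi^2)=\hat\psi(\xi^4)=\cdots$ for every character $\xi$. These characters are distinct when $\xi\ne1$, so $\psi$ is constant by Bessel's inequality. As $\psi(0)=0$, we get $D_A=0$. This is impossible, since $\int D_A=|A|-|A|^2>0$.

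For (iii), we may assume that $D_A(h)<|A|$. Then \eqref{eq:D2} gives $D_B(h)+D_C(h)\le D_A(h)$. Both summands are positive, so both are smaller than $D_A(h)$. By \eqref{eq:D1} with the sets permuted, this forces $D_B(h)=|B|$ and $D_C(h)=|C|$. Hence $D_A(h)\ge1-|A|$.
\end{proof}

We now translate this to progressions. Write $\half E=\{x\in G:2x\in E\}$ and
\[
\Lambda(F_1,F_2,F_3)=\int_G\int_GF_1(x-y)F_2(x)F_3(x+y)\,dx\,dy.
\]

\begin{proposition}\label{prop:ap}
Let $F_1,F_2,F_3\colon G\to[0,1]$ have positive means $\delta_1,\delta_2,\delta_3$, and suppose that $\Lambda(F_1,F_2,F_3)=0$. Then $\delta_1+\delta_2+\delta_3\le1$. If equality holds, then:
\begin{itemize}
\item[(i)] $K(F_1)=K(F_3)=2K(F_2)$, and this is a proper subgroup of $K(F_2)$;
\item[(ii)] if $i\in\{1,3\}$, $h\notin K(F_i)$ and $2h\in K(F_i)$, then $D_{F_i}(h)=\min(\delta_i,1-\delta_i)$.
\end{itemize}
\end{proposition}

\begin{proof}
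Let $E_i=\{F_i>0\}$, so that $|\half E_i|=|E_i|\ge\delta_i$. The substitution $(x,y)=(u+w,w-u)$ turns $\Lambda$ into $\iint F_1(2u)F_2(u+w)F_3(2w)\,du\,dw$. So $(\half E_1,\half E_3,-E_2)$ is free, and Corollary \ref{cor:kneser} gives the inequality.

If equality holds, then $F_i=1_{E_i}$ almost everywhere, and Lemma \ref{lem:stab} applies to this triple. Since $D_{\frac12E}(h)=D_E(2h)$, part (i) of the lemma says that $\half K(F_1)=\half K(F_3)=K(F_2)$. Doubling is surjective, so $K(F_1)=K(F_3)=2K(F_2)$. If $h$ is as in part (ii) of the lemma, then $2h\in K(F_2)\setminus K(F_1)$. This proves (i). For (ii), write $h=2h'$ and apply part (iii) of the lemma to $h'$, with $A=\half E_i$.
\end{proof}

\subsection{Main argument}

Suppose that one of the assertions of Theorems \ref{thm:large} and \ref{thm:critical} fails, and apply Theorem \ref{thm:corr} to the corresponding set of triples $\mathcal J$. Let $Z,\alpha,G,\nu$ be as in Theorem \ref{thm:limit}. For $(j_1,j_2,j_3)\in\mathcal J$, the continuous non-negative function
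\[
y\mapsto\int_Z\tilde f_{j_1}(z-y)\tilde f_{j_2}(z)\tilde f_{j_3}(z+y)\,dz
\]
has $\nu$-integral zero, by Theorems \ref{thm:corr}(b) and \ref{thm:limit}. So it vanishes on both cosets $\pm\alpha+G$. By Fubini's theorem and \eqref{eq:coset}, we can choose $z\in Z$ so that the functions
\[
F_j^n(x)\coloneqq\tilde f_j(z+n\alpha+x)\qquad(x\in G,\ n\in\Z)
\]
have means $\delta_j$ and satisfy
\begin{equation}\label{eq:vanish}
\Lambda(F_{j_1}^{n-1},F_{j_2}^n,F_{j_3}^{n+1})=\Lambda(F_{j_1}^{n+1},F_{j_2}^n,F_{j_3}^{n-1})=0
\end{equation}
for all $n$ and all $(j_1,j_2,j_3)\in\mathcal J$. In the setting of Theorem \ref{thm:critical}(ii), we may also assume that $F_1^n+F_2^n+F_3^n=1$ almost everywhere. Indeed, $f_1+f_2+f_3$ is at least $1$ by Theorem \ref{thm:corr}(c), and has mean $1$. Write $K_j^n=K(F_j^n)$.

\begin{proof}[Proof of Theorem \ref{thm:large}]
Here $\mathcal J=\{(1,2,3)\}$, and \eqref{eq:vanish} contradicts the inequality in Proposition \ref{prop:ap}.
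\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}(i)]
The average of $\delta_i+\delta_j+\delta_l$ over the nine triples $(i,j,l)\in\mathcal J$ is $1$. Choose a triple for which this sum is at least $1$; by Proposition \ref{prop:ap} it equals $1$. The triple $(j,l,i)$ also belongs to $\mathcal J$, so
\[
\Lambda(F_i^0,F_j^1,F_l^2)=\Lambda(F_j^1,F_l^2,F_i^3)=0.
\]
Proposition \ref{prop:ap}(i) gives $K_l^2\subsetneq K_j^1$ and $K_j^1\subsetneq K_l^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}(ii)]
Here $\mathcal J=\{(1,2,3)\}$. By \eqref{eq:vanish} and Proposition \ref{prop:ap}(i), the four groups $K_1^{n\pm1}$ and $K_3^{n\pm1}$ all equal $2K_2^n$. So $K^n\coloneqq K_1^n=K_3^n$ depends only on the parity of $n$, and
\[
K^{n+1}=2K_2^n\subsetneq K_2^n.
\]
Also $K^n\subset K_2^n$, because $F_2^n=1-F_1^n-F_3^n$. If this inclusion were an equality for all $n$, we would have $K^0\subsetneq K^1\subsetneq K^0$. So fix $n$ with $K^n\ne K_2^n$. Since
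\[
4K_2^n=2K^{n+1}\subset2K_2^{n+1}=K^n,
\]
the non-trivial group $K_2^n/K^n$ has an element of order two. Let $h\in K_2^n$ represent it. Translation by $h$ fixes $F_1^n+F_3^n$, so $D_{F_1^n}(h)=D_{F_3^n}(h)$. By Proposition \ref{prop:ap}(ii), this means that
\[
\min(\delta_1,1-\delta_1)=\min(\delta_3,1-\delta_3).
\]
Hence $\delta_1=\delta_3$ or $\delta_1+\delta_3=1$, and the hypotheses exclude both.
\end{proof}

\section{The main theorem for \texorpdfstring{$k\ge4$}{k>=4}}\label{sec:long}

We now prove Theorem \ref{thm:long}. Put $\eta=1-\min_i\delta_i$, so that $0\le\eta<1-c_k$. As $\mathcal Q(0)<0$ and $1-c_k$ is the least root of $\mathcal Q$, we have $\mathcal Q(\eta)<0$. We also have $\eta<\half$. For $k=4$ this follows from the value of $c_4$. For $k\ge5$ we have $a\ge5$ and $3k\ge4a-5$, so
\[
\mathcal Q(2/k)=(1-1/k)(3k+6-8a)+a(a-1)\ge a^2-5a+1>0,
\]
and thus $1-c_k<2/k$.

Suppose that the theorem fails, and apply Theorem \ref{thm:corr} with $\mathcal J=\{(1,\dots,k)\}$. The functions $g_i=1-(1-\eta)f_i/\delta_i$ take values in $[0,1]$ and satisfy $1-g_i\le f_i$. By \eqref{eq:coset}, each $\tilde g_i$ has mean $\eta$ on almost every coset of $G$. We claim that for distinct $i,j,l$,
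\begin{equation}\label{eq:moments}
\Lim\int T^{id}g_i\cdot T^{jd}g_j\,d\mu=\eta^2,\qquad\Lim\int T^{id}g_i\cdot T^{jd}g_j\cdot T^{ld}g_l\,d\mu\le\tfrac34\eta^2.
\end{equation}
By Theorem \ref{thm:limit} and the $G$-invariance of $\nu$, the second limit is an average of integrals
\[
\int_G\int_GF_1(x+iy)F_2(x+jy)F_3(x+ly)\,dx\,dy,
\]
in which $F_1,F_2,F_3\colon G\to[0,1]$ have mean $\eta$. The first limit is an average of the same integrals with $F_3=1$, and these equal $\eta^2$. In general, substitute
\[
x=-l(j-i)u-i(j-l)w,\qquad y=(j-i)u+(j-l)w.
\]
This map has non-zero determinant, and it turns $x+iy$, $x+jy$, $x+ly$ into non-zero integer multiples of $u$, $u+w$, $w$. The integral therefore takes the form $\int(f*g)h$, where $f,g,h\colon G\to[0,1]$ have mean $\eta$. Applying \eqref{eq:pollard} with $t=\eta/2$ proves the claim.

Let $s_1,s_2,s_3$ be the first three elementary symmetric polynomials in $t_1,\dots,t_k$. On $[0,1]^k$ we have
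\[
6s_3+(6-4a)s_2+a(a-1)\Big(s_1-1+\prod_{i=1}^k(1-t_i)\Big)\ge0.
\]
Indeed, the left side is affine in each variable, so it is enough to check the vertices. It vanishes at the origin, and equals $(N-1)(N-a)(N-a+1)\ge0$ at a vertex with $N\ge1$ ones.

Put $t_i=T^{ipq}g_i$, integrate over $X$, and average over $p\le P$ and $q\le Q$. The product term contributes at most $a(a-1)\E_{p\le P}\E_{q\le Q}I(pq)$. Taking lower limits, and using Theorem \ref{thm:corr}(b) and \eqref{eq:moments}, we find that
\[
6\binom k3\cdot\frac34\eta^2+(6-4a)\binom k2\eta^2+a(a-1)(k\eta-1)\ge0.
\]
This says that $\mathcal Q(\eta)\ge0$, a contradiction. \qed

\begin{thebibliography}{99}

\bibitem{CT} T. M. Cover and J. A. Thomas, \emph{Elements of Information Theory}, 2nd ed., Wiley, 2006.

\bibitem{D} H. Davenport, \emph{Multiplicative Number Theory}, 3rd ed., Springer, 2000.

\bibitem{EW} M. Einsiedler and T. Ward, \emph{Ergodic Theory with a View towards Number Theory}, Springer, 2011.

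\bibitem{F} N. Frantzikinakis, The structure of strongly stationary systems, \emph{J. Anal. Math.} 93 (2004), 359--388.

\bibitem{FH} N. Frantzikinakis and B. Host, The logarithmic Sarnak conjecture for ergodic weights, \emph{Ann. of Math.} 187 (2018), 869--931.

\bibitem{FHK} N. Frantzikinakis, B. Host and B. Kra, Multiple recurrence and convergence for sequences related to the prime numbers, \emph{J. Reine Angew. Math.} 611 (2007), 131--144.

\bibitem{Go} W. T. Gowers, A new proof of Szemer\'edi's theorem for arithmetic progressions of length four, \emph{Geom. Funct. Anal.} 8 (1998), 529--551.

\bibitem{GT1} B. Green and T. Tao, Linear equations in primes, \emph{Ann. of Math.} 171 (2010), 1753--1850.

\bibitem{GT2} B. Green and T. Tao, The M\"obius function is strongly orthogonal to nilsequences, \emph{Ann. of Math.} 175 (2012), 541--566.

\bibitem{GTZ} B. Green, T. Tao and T. Ziegler, An inverse theorem for the Gowers $U^{s+1}[N]$-norm, \emph{Ann. of Math.} 176 (2012), 1231--1372.

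\bibitem{HR} H. Halberstam and H.-E. Richert, \emph{Sieve Methods}, Academic Press, 1974.

\bibitem{H85} A. Hildebrand, On a conjecture of Balog, \emph{Proc. Amer. Math. Soc.} 95 (1985), 517--523.

\bibitem{H89} A. Hildebrand, On integer sets containing strings of consecutive integers, \emph{Mathematika} 36 (1989), 60--70.

\bibitem{HK} B. Host and B. Kra, Nonconventional ergodic averages and nilmanifolds, \emph{Ann. of Math.} 161 (2005), 397--488.

\bibitem{J} E. Jenvey, Strong stationarity and de Finetti's theorem, \emph{J. Anal. Math.} 73 (1997), 1--18.

\bibitem{Ka} I. K\'atai, A remark on a theorem of H. Daboussi, \emph{Acta Math. Hungar.} 47 (1986), 223--225.

\bibitem{Kn} M. Kneser, Summenmengen in lokalkompakten abelschen Gruppen, \emph{Math. Z.} 66 (1956), 88--110.

\bibitem{M20} R. McNamara, A dynamical proof of the prime number theorem, arXiv:2002.04007.

\bibitem{M23} R. McNamara, A counterexample to Hildebrand's conjecture on stable sets, arXiv:2312.08544.

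\bibitem{P} J. M. Pollard, A generalisation of the theorem of Cauchy and Davenport, \emph{J. London Math. Soc.} 8 (1974), 460--462.

\bibitem{T16} T. Tao, The logarithmically averaged Chowla and Elliott conjectures for two-point correlations, \emph{Forum Math. Pi} 4 (2016), e8.

\bibitem{TK} T. Tao, An inverse theorem for an inequality of Kneser, \emph{Proc. Steklov Inst. Math.} 303 (2018), 193--219.

\bibitem{TTE} T. Tao and J. Ter\"av\"ainen, The structure of logarithmically averaged correlations of multiplicative functions, with applications to the Chowla and Elliott conjectures, \emph{Duke Math. J.} 168 (2019), 1977--2027.

\bibitem{TT} T. Tao and J. Ter\"av\"ainen, Value patterns of multiplicative functions and related sequences, \emph{Forum Math. Sigma} 7 (2019), e33; arXiv:1904.05096.

\bibitem{Y1} Z. Yang, Note on the largest prime factors of consecutive integers, arXiv:2610.23280.

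\bibitem{Y2} Z. Yang, Note on the largest prime factors of consecutive integers II, arXiv:2611.25495.

\end{thebibliography}

\end{document}
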